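\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\mcc{{\mathscr C}}
\def\mci{{\mathscr I}}
\def\mcl{{\mathscr L}}
\def\mcr{{\mathscr R}}
\def\mcv{{\mathscr V}}
\def\mbr{{\mathbb R}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\ha{\frac12}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Location and strength of streak artifacts]{The exact location and strength of streak artifacts from smooth metal objects in X-ray tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the streaks produced by beam hardening in X-ray tomography of a metal object with smooth boundary. We prove that every line tangent to the boundary at two or more points, or at a point of zero curvature, carries a streak along its whole length, with the possible exception of one infinitely degenerate configuration. Outside that configuration, this determines the wave front set of the artifact. We compute the sharp order of each streak from the orders of contact. For attenuation coefficients of finite conormal regularity, we obtain the optimal Sobolev order away from the boundary.
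\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

We work with the model of beam hardening introduced by Park, Choi and Seo \cite{PCS}. Let $D\subset\mbr^2$ be the region occupied by metal and $\chi_D$ its characteristic function. Let $\mcr$ be the Radon transform and $\mcr^*\mci^{-1}$ the filtered backprojection, normalized to be a left inverse of $\mcr$. Because the attenuation of metal varies over the energy spectrum of the beam, the data contain a term $F(\mcr\chi_D)$, where
\begin{equation}\label{eq-model}
F(t)=-\ln\frac{\sinh(c_0t)}{c_0t},\qquad c_0>0.
\end{equation}
The reconstructed image therefore contains the metal artifact
\[
f_{MA}=\mcr^*\mci^{-1}F(\mcr\chi_D).
\]
We allow any real $F\in C^\infty(\mbr)$. To show that streaks are present we use the condition
\begin{enumerate}
\item[(F)] $F''$ has no zeros in $[0,\infty)$ and $F'$ has no zeros in $(0,\infty)$.
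\end{enumerate}
This holds for $F(t)=t^2$. It also holds for \eqref{eq-model}, since that function is even and $-F$ is the cumulant generating function of a uniform distribution.

Our aim is to decide which lines carry a streak and how strong each streak is. Our main result has the following consequence.

\begin{theorem}\label{thm-main}
Let $D$ be a bounded open set with smooth boundary $\gamma$, and let $F$ satisfy {\rm(F)}. Let $\mcl$ be the set of lines that are tangent to $\gamma$ at two or more points, or at a point of zero curvature. Then
\begin{equation}\label{eq-wf}
\WF(f_{MA})\subset N^*\gamma\cup\bigcup_{L\in\mcl}N^*L .
\end{equation}
If $D$ satisfies assumption {\rm(A)} of Section \ref{sec-state}, then equality holds. In particular,
\[
\operatorname{sing\,supp}(f_{MA})=\gamma\cup\bigcup_{L\in\mcl}L .
\]
\end{theorem}

The inclusion \eqref{eq-wf} is elementary, and the content of the theorem is the equality. Assumption (A) only excludes certain lines with at least three contacts of infinite order. It holds for all convex domains and all real analytic domains. It allows straight pieces of boundary and infinitely many inflection points. The next statement does not require (A).

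\begin{cor}\label{cor-main}
Let $D$ be a bounded open set with smooth boundary $\gamma$, and let $F$ satisfy {\rm(F)}. Then $f_{MA}$ is smooth outside $\gamma$ if and only if $\gamma$ is a union of nested curves with nowhere vanishing curvature.
\end{cor}

Streaks were described by means of wave front sets in \cite{PCS}, after heuristic work of Palamodov \cite{Pa}. For positively curved bodies, Palacios, Uhlmann and Wang \cite{PUW} showed that the streak on a double tangent is conormal of order $-2$. They left open whether cancellation can occur on lines tangent to more than two bodies. Wang \cite{Wa} proved that the streaks between two such bodies are present for every polynomial nonlinearity. Katsevich \cite{Ka} computed the leading singularity on double tangents in a more realistic model, and listed tangents at points of zero curvature as possible streaks. Higher dimensional and geodesic versions of the double tangent case appear in \cite{Ch1,Ch2,WK}.

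The closest work is that of Wang and Zou \cite{WZ}. They consider simply connected domains for which every zero of the curvature is a simple inflection point (their (A1)), and every tangent line touches at one inflection point only or at no more than two other points (their (A2)). They prove that $\operatorname{sing\,supp}(f_{MA})\subset\gamma\cup\bigcup_{L\in\mcl}L$ and that $f_{MA}$ has conormal regularity based on $H^{-1/2}$. They leave the precise order open. Using a computation of Zworski \cite{Zw}, they also show that squaring a model cusp distribution can create new singularities. That example is smoother than $\mcr\chi_D$. To our knowledge, the presence of a streak on an inflection tangent of an actual domain has not been proved before.

We treat contacts of finite order by a quasi-homogeneous rescaling of the sinogram, in the spirit of the blow-ups that Melrose \cite{Me} and S\'a Barreto \cite{Sa} used for cusps. A monodromy argument excludes cancellation between different contacts. Contacts of infinite order have no normal form. For them we use an identity that expresses the nonlinear term as an integral over pairs of boundary points. It is a relative of the Pleijel--Ambartzumian identities of integral geometry \cite{Am}.

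Section \ref{sec-state} contains the precise statements, and Section \ref{sec-sino} describes the sinogram near a tangent line. Contacts of finite and infinite order are treated in Sections \ref{sec-fin} and \ref{sec-inf}. We deduce Theorem \ref{thm-main} and Corollary \ref{cor-main} in Section \ref{sec-char}. Section \ref{sec-rough} deals with less regular attenuation coefficients.

\section{Statement of the main result}\label{sec-state}

Throughout, $D$ is bounded and open. Its boundary $\gamma$ is a finite union of disjoint smooth simple closed curves, and $D$ lies on one side of each. Conormal bundles are taken without the zero section. A constant added to $F$ does not change $f_{MA}$, so we assume $F(0)=0$.

A \emph{contact} of a line $L$ is a point where $L$ is tangent to $\gamma$. In Euclidean coordinates with $L=\{y=0\}$, the curve is a graph $y=h(x)$ near such a point. The \emph{order} of the contact is the order of vanishing of $h$. Thus order $2$ means nonzero curvature and order $3$ means a simple inflection point.

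Suppose that all contacts of $L\in\mcl$ have finite order. Then there are finitely many of them, of orders $m_1\ge\dots\ge m_N$, and we set
\begin{equation}\label{eq-rho}
\rho(L)=\min\Big\{\frac{3}{m_1-1},\ \frac1{m_1}+\frac1{m_2}\Big\}.
\end{equation}
The second entry is omitted if $N=1$.

We call a line $L$ \emph{alternating} if $L\cap\gamma$ has length zero and $L$ has three contacts of infinite order such that the inner normal of $D$ at the middle one is opposite to the inner normals at the other two. The assumption in Theorem \ref{thm-main} is
\begin{enumerate}
\item[(A)] No line is alternating.
\end{enumerate}

We write $I^\mu(\mbr^2,L)$ for H\"ormander's space of conormal distributions \cite[Section 18.2]{Ho}. For $L=\{y=0\}$, its elements are locally of the form $\int e^{iy\beta}a(x,\beta)\,d\beta$ with $a$ a symbol of order $\mu$. Our main result concerns one line at a time and makes no assumption on the rest of $\gamma$.

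\begin{theorem}\label{thm-order}
Let $L\in\mcl$, $(p,\nu)\in N^*L$ and $\ell=\mcr\chi_D(L)$.
\begin{enumerate}
\item Suppose that all contacts of $L$ have finite order and that $p$ is not a contact. For every smooth $F$, microlocally near $(p,\nu)$,
\[
f_{MA}\in I^{-1-\rho(L)}(\mbr^2,L).
\]
If $F''(\ell)\neq0$, then $f_{MA}\in H^s$ at $(p,\nu)$ if and only if $s<\ha+\rho(L)$.
\item Suppose that $L$ has a contact of infinite order and is not alternating, and that $F$ satisfies {\rm(F)}. Then $f_{MA}\in H^s$ at $(p,\nu)$ for all $s<\ha$ and for no $s>\ha$.
\end{enumerate}
\end{theorem}

A line with any number $N\ge2$ of contacts of order $2$ has $\rho=1$, in agreement with \cite{PUW}. A line whose only contact is a simple inflection point has $\rho=3/2$. So in the geometry of \cite{WZ}, the Sobolev order $-1/2$ is replaced by the sharp thresholds $3/2$ on double tangents and $2$ on inflection tangents. The strictly convex domain $x^4+y^4<1$ has four streaks, each with $\rho=1$.

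The main theorem of \cite{WZ} also covers rougher coefficients. For a family $S$ of curves, let $\mcv(S)$ be the smooth vector fields tangent to all of them. Following Melrose and Ritter \cite{MR}, $I_kH^s(\mbr^2;\mcv(S))$ consists of the distributions that remain in $H^s$ after applying up to $k$ fields from $\mcv(S)$. We prove the following.

\begin{theorem}\label{thm-rough}
Suppose that all contacts of lines with $\gamma$ have order at most $3$. Let $F$ be smooth and let $f\in L^\infty\cap I_kL^2(\mbr^2;\mcv(\gamma))$ have compact support. Then, locally away from $\gamma$,
\[
\mcr^*\mci^{-1}F(\mcr f)\in I_kL^2(\mbr^2;\mcv(\mcl)).
\]
\end{theorem}

In \cite{WZ} this is proved with $H^{-1/2}$ in place of $L^2$, under the additional assumption (A2). The space $L^2$ cannot be replaced by $H^s$ with $s>0$, as one sees from $F(t)=t$ and a suitable $f\in H^k\cap L^\infty$. For such rough $f$ we do not improve the estimate of \cite{WZ} at points of $\gamma$.

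\section{The sinogram near a tangent line}\label{sec-sino}

\subsection{Radon transform preliminaries}
Fix a line $L$ and Euclidean coordinates with $L=\{y=0\}$. We label the line $y=ax+b$ by $w=(a,b)$ and write $\zeta=(\alpha,\beta)$ for the dual variable. If $g$ is supported near $w=0$ and $\tilde g=(1+a^2)^{-1/2}g$, the Fourier slice theorem gives
\begin{equation}\label{eq-fbp}
\mcr^*\mci^{-1}g(x,y)=\frac1{(2\pi)^2}\int e^{iy\beta}|\beta|\,\widehat{\tilde g}(x\beta,\beta)\,d\beta .
\end{equation}
For an interval $I$, let $\mcc_I=\{\zeta:\beta\ne0,\ \alpha/\beta\in I\}$.

Over bounded subsets of $\mbr^2$, the operator $\mcr^*\mci^{-1}$ is an elliptic Fourier integral operator of order $\ha$. It is associated with the canonical transformation
\[
(a,b;x\beta,\beta)\mapsto(x,ax+b;-a\beta,\beta);
\]
see \cite{Qu} and \cite[Sections 3 and 4]{WZ}. Put $G=\mcr\chi_D$. It follows that
\begin{equation}\label{eq-corr}
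f_{MA}\in H^s\text{ at }(z,0;0,1)\iff F(G)\in H^{s+\ha}\text{ at }(0,0;z,1).
\end{equation}
All these functions are real, so their regularity at opposite covectors is the same.

\subsection{Decomposition of the sinogram}
Let $K\subset\mbr$ be the compact set of $x$-coordinates of the contacts of $L$. Inside any given neighborhood of $K$ we can choose finitely many disjoint compact intervals $U_j$ with the following properties. Their interiors cover $K$. Over $U=\bigcup U_j$, the part of $\gamma$ near $L$ is a graph $y=h(x)$. Finally, $h\neq0$ at the endpoints of each $U_j$.

Let $\iota(x)=1$ if $D$ lies above this graph and $\iota(x)=-1$ if it lies below. The function $\iota$ is constant on each $U_j$. Let $H$ be the Heaviside function with $H(0)=\ha$, and put
\begin{equation}\label{eq-gam}
\Gamma_j(w)=\int_{U_j}\iota(x)\big[H(ax+b-h(x))-H(-h(x))\big]\,dx .
\end{equation}
Outside $U$ the line $L$ meets $\gamma$ transversally. Hence, for almost every small $w$,
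\begin{equation}\label{eq-dec}
G=S+\sum_jG_j,\qquad G_j=\sqrt{1+a^2}\,\Gamma_j,\qquad S\in C^\infty .
\end{equation}
The zeros of $h$ outside $K$ are isolated. So $L\cap\gamma$ has length $|K|$, and $S(0)=\ell$ if $|K|=0$.

The structure at a contact of order $2$ is classical; see \cite{RZ}. We need it with a parameter.

\begin{lemma}\label{lm-morse}
Let $h_\eps$ be a smooth family of functions on a compact interval $J$. Suppose that the line $w_0$ misses the endpoints of the graph of $h_0$ and has exactly one contact with it, of order $2$. Then for $(\eps,w)$ near $(0,w_0)$,
\[
\int_JH(ax+b-h_\eps(x))\,dx=E_1+E_2\,\tau_+^{1/2},\qquad \tau=\pm(b-\phi(\eps,a)),
\]
where $E_1,E_2,\phi$ are smooth and $E_2\ne0$. The tangent lines near $w_0$ are those with $\tau=0$.
\end{lemma}

\begin{proof}
Transversal intersections contribute smooth terms. Near the contact, the Morse lemma with parameters gives a coordinate $v$ in which $h_\eps(x)-ax=\phi(\eps,a)\pm v^2$. For $\tau>0$, the distance between the two intersection points is $|x(\sqrt\tau)-x(-\sqrt\tau)|$. By Whitney's theorem on even functions, this is $\sqrt\tau$ times a smooth positive function.
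\end{proof}

Smooth vector fields tangent to $\{\tau=0\}$ preserve the class of functions $E_1+E_2\tau_+^{1/2}$ with $E_1,E_2$ smooth.

\section{Generation of artifacts from contacts of finite order}\label{sec-fin}

In this section $K=\{x_1,\dots,x_N\}$. We choose $U_j$ so that $h(x)=(x-x_j)^{m_j}c_j(x)$ on $U_j$ with $c_j\neq0$. We write $t_j=ax_j+b$.

\subsection{Rescaling at one contact}
Fix $j$, drop it from $m_j,c_j,t_j$, and use $(a,t)$ as coordinates. The function
\[
d=d_j=(a^{2m}+t^{2m-2})^{1/(2m(m-1))}
\]
has degree one under the dilations $(a,t)\mapsto(\eps^{m-1}a,\eps^mt)$. For small $w$,
\begin{equation}\label{eq-d}
|w|\le Cd^{m-1},\qquad d\le C|w|^{1/m}.
\end{equation}
Substituting $x=x_j+\eps X$ in \eqref{eq-gam} gives $\Gamma_j(\eps^{m-1}A,\eps^mB)=\eps\,\Gamma_j^\eps(A,B)$, where
\[
\Gamma_j^\eps(A,B)=\iota\int\big[H(AX+B-h_\eps(X))-H(-h_\eps(X))\big]dX,
\quad h_\eps(X)=X^mc(x_j+\eps X).
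\]
For bounded $(A,B)$, the integrand vanishes outside a fixed interval. So $\Gamma_j^\eps$ converges locally boundedly, as $\eps\to0$, to the function $\Gamma_j^0$ associated with the curve $c(x_j)X^m$.

\begin{lemma}\label{lm-field}
On a punctured neighborhood of $0$ there is a smooth vector field $Y_j=\p_a+\mu\p_t$ such that, for all $k$ and $l$,
\[
|\p_a^k\p_t^l\mu|\le Cd^{1-k(m-1)-lm},\qquad |Y_j^k\Gamma_j|\le Cd^{1-k(m-1)} .
\]
In each cone $|t|\ge c'|w|$ with $c'>0$, the function $\Gamma_j$ is smooth for small $w\neq0$, and $|\p^n\Gamma_j|\le C|w|^{1/m-|n|}$ for all multi-indices $n$. Moreover,
\begin{equation}\label{eq-ridge}
r^{-1/m}\Gamma_j(ra,rt)\to\Gamma_j^0(0,t)\qquad(r\to0,\ t\neq0).
\end{equation}
\end{lemma}

\begin{proof}
The tangent line to $c(x_j)X^m$ at $X$ is
\[
(A,B)=c(x_j)\big(mX^{m-1},(1-m)X^m\big).
\]
Different $X$ give different lines, and the contact has order $2$ if $X\ne0$. So near each point of the shell $\{\frac14\le d\le4\}$, and for small $\eps\ge0$, the function $\Gamma_j^\eps$ is either smooth or as in Lemma \ref{lm-morse}. A partition of unity gives a field $\p_A+\mu^\eps\p_B$ on the shell, smooth in $\eps$, which is tangent to the curves $\{\tau=0\}$.

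Take a dyadic partition of unity $\sum_{\eps\in2^{\mathbb Z}}\chi_1(d/\eps)=1$ with $\chi_1\in C_c^\infty((\frac12,2))$. For small $w\neq0$ set
\[
\mu(a,t)=\sum_\eps\chi_1(d/\eps)\,\eps\,\mu^\eps(\eps^{1-m}a,\eps^{-m}t).
\]
This satisfies the first estimate. On each rescaled shell, $\eps^{m-1}Y_j$ is tangent to $\{\tau=0\}$ and has coefficients bounded in $C^\infty$, uniformly in $\eps$. This gives the second estimate.

If $|t|\ge c'|w|$, take $\eps=|t|^{1/m}$. Then $B=\pm1$ and $A=O(\eps)$. The lines $(0,\pm1)$ are not tangent to the model curve, so $\Gamma_j^\eps$ is uniformly smooth near them. The bound on $\p^n\Gamma_j$ follows. Finally, the left side of \eqref{eq-ridge} equals $\Gamma_j^\eps(\eps a,t)$ with $\eps=r^{1/m}$.
\end{proof}

By \eqref{eq-d}, $|Y_j^k\mu|\le C|w|^{-k}$. The chain rule then shows that
\begin{equation}\label{eq-chain}
|\p^nv|\le C_n|w|^{\sigma-|n|}\ \text{ for all }n\quad\Longrightarrow\quad|Y_j^kv|\le C_k|w|^{\sigma-k}\ \text{ for all }k.
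\end{equation}

Fix a compact interval $I$ disjoint from $K$, with nonempty interior. Fix also $\chi_0\in C_c^\infty(\mbr)$ equal to $1$ on $[-1,1]$.

\begin{lemma}\label{lm-ibp}
Let $(Q,\kappa)$ be either $(|w|,\,2)$ or $(d^{m-1},\,2+\frac1{m-1})$, and let $\sigma\geq0$. Suppose that $v$ is supported sufficiently near $0$ and that $|Y_j^kv|\le C_kQ^{\sigma-k}$ for all $k$. Then $\hat v$ is a symbol of order $-\sigma-\kappa$ in $\mcc_I$. For $\zeta\in\mcc_I$ with $|\zeta|\geq1$, all $T\ge1$ and all $M$,
\begin{equation}\label{eq-tail}
\Big|\int e^{-iw\cdot\zeta}\big(1-\chi_0(|\zeta|Q/T)\big)v\,dw\Big|\le C_MT^{-M}|\zeta|^{-\sigma-\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
The set $\{Q<r\}$ has area $Cr^\kappa$. Since $\mu\to0$ at the origin, the function $Y_j(w\cdot\zeta)=\alpha+(\mu-x_j)\beta$ has modulus at least $c'|\zeta|$ on the support of $v$. In both cases
\[
|Y_j^k\mu|\le CQ^{-k},\qquad|Y_j^k\operatorname{div}Y_j|\le CQ^{-k-1},\qquad|Y_j^kQ|\le CQ^{1-k}.
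\]
So each integration by parts along $Y_j$ gains a factor $(|\zeta|Q)^{-1}$. Integrating over $Q\ge T/|\zeta|$ gives \eqref{eq-tail}.

For $T=1$, the remaining part of $\hat v$ is bounded by $C\int_{Q\le C/|\zeta|}Q^\sigma\,dw\le C|\zeta|^{-\sigma-\kappa}$. Finally, $w^nv$ satisfies the hypothesis with $\sigma+|n|$ in place of $\sigma$. This gives the estimates for $\p^n\hat v$.
\end{proof}

\subsection{The nonlinear interactions}
The function
\[
F\Big(S+\sum_ju_j\Big)-F(S)-\sum_j\big(F(S+u_j)-F(S)\big)
\]
vanishes on the coordinate axes of $\mbr^N_u$. Taylor's formula and \eqref{eq-dec} therefore give
\begin{equation}\label{eq-taylor}
F(G)=F(S)+F'(S)\sum_jG_j+\sum_jB_{jj}G_j^2+\sum_{i<j}B_{ij}G_iG_j .
\end{equation}
Here $B_{jj}$ is a smooth function of $(w,G_j)$ only, and $B_{ij}$ is a smooth function of $(w,G_1,\dots,G_N)$. At $w=0$ we have $B_{jj}=\ha F''(\ell)$ and $B_{ij}=F''(\ell)$.

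Let $\chi$ be a cutoff with sufficiently small support, equal to $1$ near $0$. Multiply \eqref{eq-taylor} by $(1+a^2)^{-1/2}\chi$. Call the result $\tilde g$, and call its quadratic terms $v_{jj}$ and $v_{ij}$. By the canonical relation of $\mcr$, the wave front set of $G_j$ over $w=0$ consists of multiples of $(x_j,1)$. So the first two terms of \eqref{eq-taylor} contribute to $\widehat{\tilde g}$ a function that decreases rapidly in $\mcc_I$, with all derivatives.

To $v_{jj}$ we apply Lemma \ref{lm-ibp} with $Q=d_j^{m_j-1}$ and $\sigma=2/(m_j-1)$.

For $v_{ij}$ we use a partition of unity on $\mbr^2\setminus0$, homogeneous of degree zero, whose $n$-th member is supported where $|t_l|\ge c'|w|$ for all $l\ne n$. On that support, $|Y_n^kG_l|\le C|w|^{1/m_l-k}$ for every $l$. For $l=n$ this follows from Lemma \ref{lm-field} and \eqref{eq-d}, and for $l\neq n$ from Lemma \ref{lm-field} and \eqref{eq-chain}. So Lemma \ref{lm-ibp} applies to each piece with $Q=|w|$ and $\sigma=1/m_i+1/m_j$.

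We conclude that, in $\mcc_I$,
\begin{equation}\label{eq-symb}
\hat v_{jj}\in S^{-2-\frac3{m_j-1}},\qquad\hat v_{ij}\in S^{-2-\frac1{m_i}-\frac1{m_j}},\qquad\widehat{\tilde g}\in S^{-2-\rho(L)}.
\end{equation}

\subsection{The leading terms}
Assume from now on that $F''(\ell)\ne0$, and let $z$ lie in the interior of $I$.

\begin{lemma}\label{lm-cross}
For $i<j$ there is a constant $C_{ij}\ne0$ such that
\[
\lim_{\lambda\to+\infty}\lambda^{2+\frac1{m_i}+\frac1{m_j}}\,\hat v_{ij}(\lambda z,\lambda)=C_{ij}\,|z-x_j|^{-1-\frac1{m_i}}\,|z-x_i|^{-1-\frac1{m_j}} .
\]
\end{lemma}

\begin{proof}
Let $\sigma=1/m_i+1/m_j$. By \eqref{eq-ridge} and dominated convergence, $\lambda^\sigma v_{ij}(w/\lambda)$ tends to $F''(\ell)\Gamma_i^0(0,t_i)\Gamma_j^0(0,t_j)$ as a tempered distribution. By \eqref{eq-symb}, the Fourier transforms converge locally uniformly in the interior of $\mcc_I$.

The function $\Gamma_i^0(0,\cdot)$ is real, nonzero and homogeneous of degree $1/m_i$, so it is not a polynomial. On each half-line, its Fourier transform is therefore a nonzero multiple of $|\xi|^{-1-1/m_i}$. The limit is a tensor product in the coordinates $(t_i,t_j)$, and
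\[
az+b=\frac{z-x_j}{x_i-x_j}\,t_i+\frac{z-x_i}{x_j-x_i}\,t_j .
\]
The formula follows.
\end{proof}

\begin{lemma}\label{lm-self}
If $m_j\ge3$, there is a constant $C_{jj}\neq0$ such that
\[
\lim_{\lambda\to+\infty}\lambda^{2+\frac3{m_j-1}}\,\hat v_{jj}(\lambda z,\lambda)=C_{jj}\,|z-x_j|^{-2-\frac3{m_j-1}} .
\]
\end{lemma}

\begin{proof}
Write $m=m_j$, $c=c_j(x_j)$ and $\xi=z-x_j$. Define
\[
J_T(\xi)=\iint e^{-i\xi A}\chi_0(d^{m-1}/T)\,\Gamma_j^0(A,B)^2\,dA\,dB .
\]
Rescale with $\eps^{m-1}=1/\lambda$. The phase $\lambda(az+b)$ becomes $\xi A+\eps B$, so
\[
\lambda^{2+\frac3{m-1}}\int e^{-i\lambda(az+b)}\chi_0(\lambda d^{m-1}/T)\,v_{jj}\,dw\longrightarrow\tfrac12F''(\ell)J_T(\xi).
\]
By \eqref{eq-tail}, $J_T(\xi)=J(\xi)+O(T^{-M})$ for some $J(\xi)$ and all $M$, and the limit in the lemma equals $\ha F''(\ell)J(\xi)$. For $s>0$ we have
\[
J_T(s\xi)=s^{-2-\frac3{m-1}}J_{sT}(\xi).
\]
Thus $J$ is homogeneous of the stated degree. If $J(\xi)=0$, the same relation shows that $J_1$ decreases rapidly on a half-line, and hence on both by conjugation. Then the function
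\[
P(A)=\int\chi_0(d^{m-1})\,\Gamma_j^0(A,B)^2\,dB
\]
is smooth. We show that this is false.

Take $0\le\varphi\in C_c^\infty(\mbr)$ equal to $1$ near $0$. Put $\theta=\int\varphi$ and
\[
\Theta(A,B)=\int\varphi(X)H(AX+B-cX^m)\,dX .
\]
Near the origin, $\Theta=\Theta(0,0)\pm\Gamma_j^0$. Both $\Theta$ and $\Gamma_j^0$ are smooth near $\{A=0,\ B\neq0\}$, and $\Theta(\theta-\Theta)$ vanishes for large $|B|$. Also, $\int\chi_2\Theta\,dB$ is smooth in $A$ for every $\chi_2\in C_c^\infty(\mbr^2)$. So, modulo functions smooth near $A=0$, the function $-P(A)$ equals
\[
\int\Theta(\theta-\Theta)\,dB=\ha\iint\varphi(X)\varphi(X')\,|X-X'|\,|q(X,X')-A|\,dX\,dX',
\]
where $q=c(X^m-X'^m)/(X-X')$. The second derivative of the right side in $A$ is the push-forward $\omega$ of the measure $\varphi(X)\varphi(X')|X-X'|\,dX\,dX'$ under $q$.

If $m$ is odd, $q/c$ is positive away from the origin and homogeneous of degree $m-1$. Near $0$ the density of $\omega$ is then a positive multiple of $(A/c)_+^{3/(m-1)-1}$, which is not smooth.

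If $m$ is even, then $|q|\le C|X+X'|\,|X|^{m-2}$ where $|X+X'|\le|X|$. For small $\eta$ this gives
\[
\omega([-\eta,\eta])\ge c'\eta\int_{C\eta^{1/(m-1)}}^{c'}X^{3-m}\,dX .
\]
The integral tends to infinity as $\eta\to0$, because $m\geq4$. So $\omega$ does not have a bounded density near $0$. In both cases $P$ is not smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-order}(1)]
Let $p=(z_0,0)$ and choose $I$ with $z_0$ in its interior. The part $(1-\chi)F(G)$ of the data does not contribute to the wave front set in $N^*L$. So \eqref{eq-fbp} and \eqref{eq-symb} give $f_{MA}\in I^{-1-\rho}$ near $(p,\nu)$, where $\rho=\rho(L)$. In particular, $f_{MA}\in H^s$ there for $s<\ha+\rho$.

Now let $F''(\ell)\ne0$. Since $\rho\le3/2$, a term $v_{jj}$ with $m_j=2$ is never of leading order. Hence
\[
\lambda^{2+\rho}\,\widehat{\tilde g}(\lambda z,\lambda)\to\Sigma(z),
\]
where $\Sigma$ is the nonempty sum of those limits in Lemmas \ref{lm-cross} and \ref{lm-self} whose power of $\lambda$ is $2+\rho$.

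Suppose that $\Sigma$ vanishes on an interval. This identity persists under analytic continuation in $\mathbb C\setminus K$. Let $M_j$ denote continuation around $x_j$. Each term of $\Sigma$ is an eigenfunction of every $M_j$, with eigenvalue $1$ if the term does not involve $x_j$. For $i<j$, the operator $(M_i-1)(M_j-1)$ multiplies the term with coefficient $C_{ij}$ by a nonzero number, because $1/m_i$ and $1/m_j$ are not integers. It annihilates all the other terms. So no term from Lemma \ref{lm-cross} occurs in $\Sigma$. The terms from Lemma \ref{lm-self} blow up at distinct points and are therefore linearly independent. This is a contradiction.

Thus $\Sigma$ has isolated zeros, and $\int_{\mcc_{I'}}|\widehat{\tilde g}|^2|\zeta|^{2+2\rho}\,d\zeta=\infty$ for every subinterval $I'$ of $I$. This holds for every sufficiently small cutoff $\chi$. By \eqref{eq-corr}, $f_{MA}\notin H^{\ha+\rho}$ at $(p,\nu)$.
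\end{proof}

\section{Generation of artifacts from contacts of infinite order}\label{sec-inf}

We now prove Theorem \ref{thm-order}(2). For $0<s<\ha$ we have $\chi_D\in H^s$, and so $G\in H^{s+\ha}\cap L^\infty$. Since $s+\ha<1$ and $F$ is locally Lipschitz, $F(G)\in H^{s+\ha}$. Hence $f_{MA}\in H^s_{\rm loc}$.

For the converse, suppose that $f_{MA}\in H^{\ha+\eta}$ at $(z,0;0,1)$ for some $0<\eta<1$. The set of such $z$ is open and $\p K$ is nowhere dense, so we may assume $z\notin\p K$. By \eqref{eq-corr}, there are an open interval $I\ni z$ and a cutoff $\chi$, equal to $1$ near $0$, such that $|\zeta|^{1+\eta}\widehat{\chi F(G)}\in L^2(\mcc_I)$. Let $\mathscr S_I$ be the space of functions $\psi$ with $\hat\psi\in C_c^\infty(\mcc_I)$. Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq-test}
\int F(G(rw))\psi(w)\,dw=O(r^\eta)\quad\text{as }r\to0,\qquad\psi\in\mathscr S_I .
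\end{equation}
We show that \eqref{eq-test} is impossible.

\subsection{Contact sets of length zero}
Suppose $|K|=0$. Then $z\notin K$, and we may assume that $\bar I$ is disjoint from $U$. Contacts of finite order are isolated, and those of infinite order form a compact set. So we can arrange that each $U_j$ either contains a contact of infinite order, or contains just one contact, of finite order. By Lemma \ref{lm-field} and \eqref{eq-d}, an interval of the second kind has $\Gamma_j=O(|w|^{1/m_j})$.

From now on, $U$ denotes the union of the intervals of the first kind and $\Gamma$ the sum of the corresponding $\Gamma_j$. After decreasing $\eta$, we have $G=\ell+\Gamma+O(|w|^\eta)$. Hence
\begin{equation}\label{eq-test2}
\int F(\ell+\Gamma(rw))\psi(w)\,dw=O(r^\eta),\qquad\psi\in\mathscr S_I .
\end{equation}
Note that $|\Gamma|\le|U|$. We take $|U|$ so small that $F''\neq0$ on $[\ell-|U|,\ell+|U|]$. Replacing $F$ by $-F$ if necessary, we may assume $0<c_1\le F''\le c_2$ there.

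For $x\in U$, the operator $T_x=\p_a-x\p_b$ is invertible on $\mathscr S_I$. The functions
\[
\psi_{x,x'}=T_x^{-1}T_{x'}^{-1}\psi,\qquad x,x'\in U,
\]
form a bounded set of Schwartz functions. Let $w(x,x')$ be the line through $(x,h(x))$ and $(x',h(x'))$.

\begin{lemma}\label{lm-pair}
There is a measurable function $W:U\times U\to[c_1,c_2]$ such that, for all $\psi\in\mathscr S_I$ and $r>0$,
\begin{multline*}
\int F(\ell+\Gamma(rw))\psi(w)\,dw\\
=-\ha\iint\iota(x)\iota(x')\,|x-x'|\,W(x,x')\,\psi_{x,x'}\Big(\frac{w(x,x')}r\Big)\,dx\,dx' .
\end{multline*}
\end{lemma}

\begin{proof}
By scaling $\psi$, it suffices to take $r=1$. Let $H_\delta$ be the convolution of $H$ with a nonnegative smooth approximate identity. Let $\Gamma_\delta$ be obtained by replacing the first $H$ in \eqref{eq-gam} with $H_\delta$. Put $k_x(w)=H_\delta'(ax+b-h(x))$. Then
\[
T_xk_x=0,\qquad\p_b\Gamma_\delta=\int_U\iota(x)k_x\,dx,\qquad T_x\Gamma_\delta=\int_U\iota(x')(x'-x)k_{x'}\,dx' .
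\]
Write $\psi=\p_b\varphi$ with $\varphi\in\mathscr S_I$, and let $\varphi_x=T_x^{-1}\varphi$. Below, $F$ and its derivatives are evaluated at $\ell+\Gamma_\delta$. Two integrations by parts give
\begin{align*}
\int F\psi\,dw&=-\int_U\iota(x)\int F'\,k_x\,T_x\varphi_x\,dw\,dx\\
&=\iint\iota(x)\iota(x')(x'-x)\int F''\,k_xk_{x'}\,\varphi_x\,dw\,dx\,dx' .
\end{align*}
Since $T_{x'}-T_x=(x-x')\p_b$, we have $\varphi_x-\varphi_{x'}=(x-x')\psi_{x,x'}$. Symmetrizing in $x$ and $x'$, we obtain
\[
\int F\psi\,dw=-\ha\iint\iota(x)\iota(x')(x-x')^2\int F''\,k_xk_{x'}\,\psi_{x,x'}\,dw\,dx\,dx' .
\]
For $x\neq x'$, the measure $|x-x'|k_xk_{x'}\,dw$ is a probability measure that concentrates at $w(x,x')$ as $\delta\to0$. Let $W_\delta(x,x')\in[c_1,c_2]$ be the mean of $F''(\ell+\Gamma_\delta)$ with respect to it. We have $\Gamma_\delta\to\Gamma$ boundedly almost everywhere. So any weak-$*$ limit $W$ of $W_\delta$ has the required property.
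\end{proof}

The next lemma is the only place where we use that $L$ is not alternating.

\begin{lemma}\label{lm-pos}
There is a real $\psi\in\mathscr S_I$ such that $\iota(x)\iota(x')\psi_{x,x'}(0)\ge1$ for all $x,x'\in U$.
\end{lemma}

\begin{proof}
Let $\hat\psi(\alpha,\beta)=\kappa(\alpha/\beta)\kappa_1(\beta)$. Here $\kappa\in C_c^\infty(I)$ is real, and $\kappa_1\in C_c^\infty(\mbr\setminus0)$ is a fixed even, nonnegative, nonzero function. Then $\psi$ is real, and for a constant $C>0$,
\[
\psi_{x,x'}(0)=-C\int\frac{\kappa(u)\,du}{(u-x)(u-x')}=-C\,\frac{\Phi(x)-\Phi(x')}{x-x'},\qquad\Phi(x)=\int\frac{\kappa(u)}{u-x}\,du .
\]
These functions $\Phi$ are dense in $C^1(U)$. Indeed, a distribution supported in $U$ that annihilates all of them has a Cauchy transform vanishing on $I$. That transform then vanishes on the connected set $\mathbb C\setminus U$, so the distribution is zero.

It therefore suffices to find $\Phi\in C^1(U)$ with
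\[
\iota(x)\iota(x')\frac{\Phi(x)-\Phi(x')}{x-x'}\ge1\quad\text{on }U\times U,
\]
and then to approximate $\Phi$ and multiply $\psi$ by a constant. Every interval of $U$ contains a contact of infinite order, and $L$ is not alternating. So $\iota$ changes sign at most once along $U$. If it is constant, take $\Phi(x)=x$. If it changes sign across a point $x_*\notin U$, take $\Phi(x)=x-2\operatorname{diam}(U)H(x-x_*)$.
\end{proof}

Fix this $\psi$. Let $\omega$ be the push-forward of $|x-x'|\,dx\,dx'$ under the map $(x,x')\mapsto|w(x,x')|$. It is a finite positive measure on $[0,\infty)$. Uniformly in $x$ and $x'$,
\[
\big|\psi_{x,x'}(w)-\psi_{x,x'}(0)\mathbf 1_{|w|\le1}\big|\le C\min(|w|,|w|^{-1}).
\]
So \eqref{eq-test2} and Lemmas \ref{lm-pair} and \ref{lm-pos} imply
\begin{equation}\label{eq-mass}
\omega([0,r])\le C\int\min\Big(\frac ur,\frac ru\Big)\,d\omega(u)+Cr^\eta,\qquad0<r\le1 .
\end{equation}
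Let $0<s\le\eta/2$ and $0<r_0<1$, and put $N_s=\int\max(u,r_0)^{-s}\,d\omega(u)<\infty$. Multiply \eqref{eq-mass} by $r^{-s-1}$ and integrate over $[r_0,1]$. We have
\[
\int_{r_0}^1\min\Big(\frac ur,\frac ru\Big)r^{-s-1}\,dr\le3\max(u,r_0)^{-s},
\]
and therefore
\[
\frac{N_s-\omega([0,\infty))}{s}\le3CN_s+\frac{2C}\eta .
\]
Fix $s$ with $6Cs\le1$. Then $N_s$ is bounded independently of $r_0$. It follows that $\omega([0,r])\le C'r^s$ for all $r>0$.

On the other hand, let $x_0\in U$ be a contact of infinite order. If $x$ and $x'$ are within $\delta$ of $x_0$, then $|w(x,x')|\le C_M\delta^M$ for every $M$. Hence $\omega([0,C_M\delta^M])\ge c'\delta^3$. For $M>3/s$ and small $\delta$, this is a contradiction.

\subsection{Contact sets of positive length}
Suppose $|K|>0$ and put $c=S(0)$. By \eqref{eq-gam} and \eqref{eq-dec}, as $r\to0$,
\[
G(rw)\to c+\sgn(a)V(-b/a),\qquad V(u)=\ha\int_K\iota(x)\sgn(x-u)\,dx .
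\]
The function $V$ is Lipschitz and nonconstant, with $V'=-\iota\mathbf 1_K$ and $V(-\infty)=-V(+\infty)$. Since $G\geq0$, we have $|V|\le c$, and in particular $c>0$. Put
\[
E=\tfrac12\big(F(c+V)+F(c-V)\big),\qquad O=\tfrac12\big(F(c+V)-F(c-V)\big).
\]
The limit of $F(G(rw))$ has even part $E(-b/a)$ and odd part $\sgn(a)O(-b/a)$. By \eqref{eq-test} and the symmetry of $\mcc_I$, the Fourier transforms of both parts vanish in $\mcc_I$. Using $E(-\infty)=E(+\infty)$ and $O(-\infty)=-O(+\infty)$, we can write the two parts as
\[
E(+\infty)-\ha\int_KE'(x)\sgn(a)\sgn(ax+b)\,dx,\qquad-\ha\int_KO'(x)\sgn(ax+b)\,dx .
\]

If $z\notin K$, we may assume that $\bar I$ is disjoint from $K$. In $\mcc_I$, the Fourier transform of the even part is
\[
2\beta^{-2}\int_K\frac{E'(x)}{\alpha/\beta-x}\,dx .
\]
So the Cauchy transform of $E'$ vanishes on $I$, hence on $\mathbb C\setminus K$, and $E$ is constant. But by (F), $F(c+v)+F(c-v)$ is strictly monotone in $v\in[0,c]$, and $|V|$ is not constant. This is a contradiction.

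If $z$ is an interior point of $K$, we use the odd part. Its Fourier transform is a nonzero multiple of $O'(\alpha/\beta)/(\beta|\beta|)$, so $O'=0$ near $z$. But there
\[
O'=-\tfrac12\iota\big(F'(c+V)+F'(c-V)\big),
\]
which is nonzero by (F). This completes the proof of Theorem \ref{thm-order}. \qed

\section{Characterization of the artifacts}\label{sec-char}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Every nonzero covector belongs to $N^*L$ for exactly one line $L$. So we can argue one line at a time.

If $L$ is not tangent to $\gamma$, then $G$ is smooth near $L$. Hence $\WF(f_{MA})$ does not meet $N^*L$.

Suppose that $L$ has a single contact $(x_1,0)$, of order $2$. By Lemma \ref{lm-morse}, $G=E_1+E_2\tau_+^{1/2}$ near $w=0$, with $E_1(0)=\ell$ and $E_2\ne0$. The function $F(G)$ stays bounded under repeated application of vector fields tangent to $\{\tau=0\}$. So its wave front set over $w=0$ consists of multiples of $(x_1,1)$. It is not empty. Indeed, on the line $a=0$, the difference $F(G)-F(E_1)$ vanishes for $\tau<0$. As $\tau\to0^+$, it is asymptotic to a nonzero multiple of $\tau^{1/2}$ if $F'(\ell)\ne0$, and of $\tau$ otherwise. By \eqref{eq-corr},
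\[
\WF(f_{MA})\cap N^*L=N^*\gamma\cap N^*L .
\]

These two cases cover all $L\notin\mcl$ and prove \eqref{eq-wf}. If $L\in\mcl$ is not alternating, then $N^*L\subset\WF(f_{MA})$, by Theorem \ref{thm-order} and the fact that wave front sets are closed. This gives equality under (A).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
If $\gamma$ consists of nested curves with nonvanishing curvature, then $\mcl$ is empty and \eqref{eq-wf} applies.

Conversely, suppose that $f_{MA}$ is smooth outside $\gamma$. By Theorem \ref{thm-order}, every line in $\mcl$ is then alternating. A supporting line of the convex hull of $\gamma$ has the same inner normal at all its contacts, so it is not in $\mcl$. Hence the boundary of the hull is a component of $\gamma$ with nonvanishing curvature.

Remove this component and consider the convex hull of what remains. Its supporting lines cross the removed curve transversally, and again each has the same inner normal at all its contacts. So the argument can be repeated until no component is left.
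\end{proof}

\begin{remark}
We have not been able to remove (A), and we know of no domain for which the inclusion \eqref{eq-wf} is strict. The difficulty is a real cancellation. For $x_1<x_2<x_3$,
\[
\sgn t_1-\sgn t_2+\sgn t_3=\sgn(t_1t_2t_3)\quad\text{almost everywhere.}
\]
Three equally flat alternating contacts can thus make the rescaled sinogram two-valued to leading order, and every $F$ agrees with an affine function on a set of two values. The proof of Theorem \ref{thm-main} shows that the two sides of \eqref{eq-wf} can differ only within the conormal bundles of alternating lines.
\end{remark}

\section{Attenuation coefficients of finite regularity}\label{sec-rough}

We prove Theorem \ref{thm-rough}. In this section $G=\mcr f$, which is bounded. The idea is to use the extra half derivative of $G$ along one vector field at a time.

Let $L=\{y=0\}$ have contacts $x_1,\dots,x_N$. The tangent lines to $\gamma$ near the $j$-th contact form an arc
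\[
(a,t_j)=\big(h'(x),\,h(x)-(x-x_j)h'(x)\big).
\]
It is smooth if $m_j=2$ and is an ordinary cusp if $m_j=3$. There are smooth coordinates $(u,v)$, whose differentials at $0$ are multiples of $da$ and $dt_j$, in which the arc is $v=0$ or $v^2=u^3$ respectively. The arcs have distinct tangent directions at $0$. So no line near $L$, other than $L$ itself, belongs to $\mcl$. By compactness, $\mcl$ is finite. The following fields are tangent to the $j$-th arc:
\[
\begin{array}{lll}
Z_j=u\p_u+v\p_v,&Z_j'=v\p_u&\text{if }m_j=2,\\[2pt]
Z_j=2u\p_u+3v\p_v,\quad&Z'_j=2v\p_u+3u^2\p_v\quad&\text{if }m_j=3.
\end{array}
\]

Write $f=f_0+\sum_jf_j$, where $f_j$ is $f$ cut off to a small neighborhood of the $j$-th contact. Since $f\in H^k$ microlocally away from $N^*\gamma$, we have $\mcr f_0\in H^{k+\ha}$ near $w=0$. We also use the following consequence of Egorov's theorem, proved in \cite[Section 4]{WZ}: any product of at most $k$ smooth vector fields tangent to the $j$-th arc maps $\mcr f_j$ into $H^{\ha}$ near $w=0$.

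\begin{proof}[Proof of Theorem \ref{thm-rough}]
Fix $p\notin\gamma$. Lines that miss $p$ contribute smooth terms near $p$. By a partition of unity, it therefore suffices to treat $g=\chi F(G)$, with $\chi$ supported near a line $L=\{y=0\}$ through $p=(z,0)$. Let $I$ be a small compact interval around $z$.

We use the following fact. Suppose that a smooth real vector field $Y$ has nonvanishing symbol on $\mcc_I$, and that a bounded function $G'$ satisfies $Y^lG'\in H^{\ha}$ locally for $l\le k$. Then $F(G')\in H^{k+\ha}$ microlocally in $\mcc_I$. Its norm is at most $C\sum_{l\leq k}\|Y^lG'\|_{H^{1/2}}$, where $C$ depends on $F$, on $\|G'\|_{L^\infty}$ and on bounds for $Y$. To see this, choose coordinates in which $Y=\p_1$. Then, after a cutoff, $G'$ is an $L^2$ function of the second variable with values in $H^{k+\ha}(\mbr)$. In the first variable we apply the Moser estimate
\[
\|F(v)\|_{H^s(\mbr)}\le C(\|v\|_{L^\infty})\,\|v\|_{H^s(\mbr)},\qquad s>0,
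\]
from \cite[Section 3.1]{Ta}. The resulting bound controls the $H^{k+\ha}$ norm microlocally wherever $Y$ is elliptic.

If $L\notin\mcl$, apply this to $G$, with $Y=\p_b$ if $N=0$ and $Y=\p_u$ if $N=1$. By \eqref{eq-fbp}, $\mcr^*\mci^{-1}g\in H^k$ near $p$.

Now let $L\in\mcl$. For small dyadic $r$, rescale by $w\mapsto rw$ to the annulus $\Omega=\{\frac14<|w|<4\}$. The scaling of the Gagliardo seminorm and Hardy's inequality $\int|w|^{-1}|v|^2\,dw\le C\|v\|^2_{H^{1/2}}$ give
\begin{equation}\label{eq-hardy}
\sum_rr\,\|v(r\,\cdot)\|_{H^{1/2}(\Omega)}^2\le C\|v\|^2_{H^{1/2}(\mbr^2)} .
\end{equation}
As $r\to0$, the rescaled fields $Z_j,Z_j'$ converge in $C^\infty(\Omega)$ to their linear parts. These are linearly independent where $t_j\ne0$. Where $t_j=0$, the linear part of $Z_j$ is a nonzero multiple of $\p_a-x_j\p_b$, whose symbol does not vanish on $\mcc_I$.

Given $w_0\in\Omega$, let $Y_r$ be the rescaled $Z_j$ if $t_j(w_0)=0$ for some $j$, which is then unique. Otherwise let $Y_r=\p_b$. On a small neighborhood $\Omega'$ of $w_0$, the symbol of $Y_r$ does not vanish on $\mcc_I$. For each $i$, moreover, $Y_r$ is a combination of the rescaled $Z_i$ and $Z_i'$ with uniformly smooth coefficients. So \eqref{eq-hardy} gives
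\[
\sum_rr\sum_{l\le k}\big\|Y_r^l\big(G(r\,\cdot)\big)\big\|^2_{H^{1/2}(\Omega')}<\infty .
\]

Let $|n|\le k$. Let $P$ be a Fourier multiplier that is homogeneous of degree $|n|+\ha$, smooth away from $0$, and supported in $\overline{\mcc_I}$. A dyadic partition of unity gives
\[
w^n\tilde g=\sum_rr^{|n|}v_r(w/r),\qquad\operatorname{supp}v_r\subset\{\tfrac12\le|w|\le2\}.
\]
Cover this annulus by finitely many sets $\Omega'$ and apply the fact above on each. We get
\[
\|v_r\|_{L^2}+\|Pv_r\|_{L^2}\le c_r,\qquad\sum_rrc_r^2<\infty .
\]
The kernel of $P$ is homogeneous of degree $-|n|-\frac52$ and smooth away from $0$. So $|Pv_r(w)|\le Cc_r(1+|w|)^{-5/2}$ outside $\Omega$. In the sum
\[
P(w^n\tilde g)=\sum_rr^{-1/2}(Pv_r)(w/r),
\]
the term with index $r$ therefore has $L^2$ norm at most $Cr^{1/2}c_r\min(r/r',r'/r)$ on the annulus $r'\le|w|\le2r'$. By Schur's test, $P(w^n\tilde g)\in L^2$.

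Thus $|\zeta|^{|n|+\ha}\p_\zeta^n\widehat{\tilde g}$ is square integrable on a smaller cone $\mcc_{I'}$, with $z$ interior to $I'$, for all $|n|\le k$. By \eqref{eq-fbp} and Plancherel's theorem,
\[
\p_x^i(y\p_y)^l\,\mcr^*\mci^{-1}g\in L^2(I'\times\mbr),\qquad i+l\le k .
\]
The fields $\p_x$ and $y\p_y$ generate $\mcv(L)$, which contains $\mcv(\mcl)$. The theorem follows.
\end{proof}

\end{document}
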